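\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\raag}{A_\Gamma}
\newcommand{\uag}{U(A_\Gamma)}
\newcommand{\spine}{K_\Gamma}
\newcommand{\Sa}{\mathbb{S}}
\newcommand{\coll}{/\!\!/}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\el}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}
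\DeclareMathOperator{\lock}{lock}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{The symmetries of untwisted Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Vogtmann proved that for $n\geq 3$ the group of simplicial automorphisms of the spine of Outer space is $\Out(F_n)$. We settle the corresponding question for the untwisted spine $\spine$ of an arbitrary right-angled Artin group $\raag$. Either the untwisted subgroup $\uag\leq\Out(\raag)$ maps onto a finite-index subgroup of $\Aut(\spine)$, or $\Aut(\spine)$ is uncountable, and an explicit condition on $\Gamma$ decides which. In the first case we compute $\Aut(\spine)$. This characterises the graphs for which $\uag\to\Aut(\spine)$ is an isomorphism, answering a question of Corrigan. As applications, we show that this map is an isomorphism whenever $\Gamma$ has at least four components or $F_2$ is a proper free factor of $\raag$, and we decide the dichotomy for trees.
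\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

Let $\Gamma$ be a finite simplicial graph. The \emph{right-angled Artin group} $\raag$ has one generator for each vertex of $\Gamma$ and one commutation relation for each edge. Inversions, graph automorphisms, folds and partial conjugations generate the \emph{untwisted subgroup} $\uag\leq\Out(\raag)$. Charney, Stambaugh and Vogtmann \cite{CSV} built a contractible simplicial complex $\spine$, the \emph{spine of untwisted Outer space}, on which $\uag$ acts properly and cocompactly. For the free group $F_n$ it is the spine $K_n$ of Culler--Vogtmann Outer space \cite{CV}.

The action gives a homomorphism with finite kernel
\[\uag\longrightarrow\Aut(\spine)\]
to the group of simplicial automorphisms of $\spine$. We call $\spine$ an \emph{accurate model} for $\uag$ if this map is an isomorphism. Bridson and Vogtmann \cite{BV} showed that $K_n$ is accurate for $n\geq3$, whereas $K_2$ is a tree with uncountably many automorphisms. Corrigan \cite[\S1.4]{Cor} asked for which graphs $\spine$ is accurate. We answer this for every $\Gamma$.

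The answer depends on how the components of $\Gamma\setminus\lk(v)$ overlap as the vertex $v$ varies. We call $\Gamma$ \emph{stiff} if it avoids two configurations (\emph{Definition \ref{def:hinge}}). The first is that $\Gamma$ is a suspension, so that $F_2$ is a direct factor of $\raag$. The second, a \emph{hinge}, has no counterpart for free groups. The left-hand graph of \emph{Figure \ref{fig:trees}} has one.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\foreach \p in {(-2,0),(-1,0),(0,0),(0.9,0.5),(1.9,0.5),(0.9,-0.5),(1.9,-0.5)} \fill \p circle (2pt);
\draw[thick] (-2,0)--(0,0)--(0.9,0.5)--(1.9,0.5);
\draw[thick] (0,0)--(0.9,-0.5)--(1.9,-0.5);
\draw[densely dotted] (1.4,0.5) ellipse (0.8 and 0.27);
\draw[densely dotted] (1.4,-0.5) ellipse (0.8 and 0.27);
\node[above] at (-1,0.05) {$v$};
\node at (2.5,0.5) {$c$};
\node at (2.5,-0.5) {$d$};
\begin{scope}[xshift=6.5cm]
\foreach \p in {(-1,0),(0,0),(0.9,0.5),(1.9,0.5),(0.9,-0.5),(1.9,-0.5)} \fill \p circle (2pt);
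\draw[thick] (-1,0)--(0,0)--(0.9,0.5)--(1.9,0.5);
\draw[thick] (0,0)--(0.9,-0.5)--(1.9,-0.5);
\end{scope}
\end{tikzpicture}
\caption{On the left, the components $c,d$ of $\Gamma\setminus\lk(v)$ give a hinge, and $\Aut(\spine)$ is uncountable. The $2$-rake on the right is stiff, and $\uag$ has index $6$ in $\Aut(\spine)$.}
\label{fig:trees}
\end{figure}

\begin{mainthm}[\ref{thm:stiff}, \ref{thm:flexible}]\label{A}
If $\Gamma$ is stiff, then the image of $\uag$ has finite index in $\Aut(\spine)$. If $\Gamma$ is not stiff, then $\Aut(\spine)$ is uncountable.
\end{mainthm}

For stiff graphs we determine the whole group. The spine is the realisation of a poset whose minimal elements are the \emph{marked Salvettis}; write $\Aut^+(\spine)$ for its group of order-preserving automorphisms. In $\uag$, the stabiliser of the standard marked Salvetti is $\Aut^\pm(\Gamma)=(\mathbb Z/2)^{V(\Gamma)}\rtimes\Aut(\Gamma)$. In \S\ref{subsec:sym} we define, directly from the graph, a finite group $\Sym(\Gamma)$ and a homomorphism $\rho\colon\Aut^\pm(\Gamma)\to\Sym(\Gamma)$. We also single out the \emph{Euclidean} graphs, whose spine is a subdivided cubical grid in some $\mathbb R^k$.

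\begin{mainthm}[\ref{thm:stiff}, \ref{cor:accurate}]\label{B}
Let $\Gamma$ be stiff. The stabiliser in $\Aut^+(\spine)$ of the standard marked Salvetti is $\Sym(\Gamma)$, and $\Aut^+(\spine)$ is the product of this subgroup with the image of $\uag$. We have $\Aut^+(\spine)=\Aut(\spine)$ unless $\Gamma$ is Euclidean, in which case the index is two.

For an arbitrary graph $\Gamma$, the spine is an accurate model if and only if $\Gamma$ is stiff, $\Gamma$ is not Euclidean, and $\rho$ is an isomorphism.
\end{mainthm}

The criterion is met by most free products. Write $\raag=A_1*\dots*A_p*F_q$, where $q$ is the number of isolated vertices of $\Gamma$ and the $A_i$ correspond to the other components.

\begin{mainthm}[\ref{thm:free products}]\label{C}
If $p+2q\geq4$ and $\raag\not\cong F_2$, then $\uag\to\Aut(\spine)$ is an isomorphism. Two graphs in this class with isomorphic spines are isomorphic. If $(p,q)=(3,0)$, then $\Aut(\spine)$ is uncountable.
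\end{mainthm}

There is no hypothesis on the factors $A_i$. The case $p=0$ is the theorem of Bridson and Vogtmann, which our proof does not use. Our second application is to trees, including the rake graphs $T_d$ studied in \cite{Cor}.

\begin{maincor}[\ref{cor:trees}, \ref{cor:rakes}]\label{D}
Let $\Gamma$ be a tree. Then $\Aut(\spine)$ is uncountable if and only if $\Gamma$ is the path on three vertices or has a trivalent vertex adjacent to no leaf. For $d\geq2$, the group $U(A_{T_d})$ embeds in $\Aut(K_{T_d})$ with index $(2d)!/2^d$.
\end{maincor}

\subsection{Strategy of proofs}

The part of $\spine$ above a marked Salvetti is encoded by the flag complex $W$ of $\Gamma$-Whitehead partitions. An order-preserving automorphism of $\spine$ therefore induces an automorphism of $W$ at each marked Salvetti, which we call a \emph{local map}. The proof has four parts.
\begin{enumerate}[(1)]
\item Every element of $\Sym(\Gamma)$ is a local map. We find an explicit rule for how partitions change between neighbouring marked Salvettis. Elements of $\Sym(\Gamma)$ respect this rule, so they extend over the simply connected complex $\spine$.
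\item If $\Gamma$ is stiff, then every local map lies in $\Sym(\Gamma)$. For this we reconstruct the components of the graphs $\Gamma\setminus\lk(v)$ from the spine.
\item If a local map is trivial, then the neighbouring local maps are products of certain transpositions. A non-trivial product of this kind exhibits a hinge. So for stiff $\Gamma$ triviality propagates through the spine.
\item Conversely, a hinge gives an automorphism of $\spine$ which fixes a separating subcomplex pointwise. It can then be applied on one side only.
\end{enumerate}

\subsection{Context}

Theorems of this kind go back to Royden \cite{Roy} for Teichm\"uller space and Ivanov \cite{Iva} for the curve complex. For $\Out(F_n)$, the theorem of \cite{BV} was followed by analogues for the free splitting graph \cite{AS}, the complex of non-separating spheres \cite{Pan} and the Lipschitz metric \cite{FM}. Guerch \cite{Gue} proved the analogue of \cite{BV} for free products of at least four groups of order two. To our knowledge, $\Aut(\spine)$ has not previously been studied for right-angled Artin groups other than free groups.

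Several ingredients have earlier sources. Fixing the star of one rose and then moving outwards is the plan of \cite{BV}. The comparison of components in \emph{Lemma \ref{lem:blocks}} adapts the dominant, subordinate and shared components of \cite{GPR,DW}. The first step of \emph{Proposition \ref{prop:order}} is Gallai's forcing argument for comparability graphs \cite{Gal}. Applying an automorphism on one side of a wall is a device of Haglund and Paulin \cite{HP}.

\subsection{Further directions}

When $\Gamma$ is not stiff, the image of $\uag$ is a uniform lattice in the non-discrete locally compact group $\Aut(\spine)$. We do not determine the structure of that group. Corrigan also asks about the automorphisms of the retract $\widehat{K_\Gamma}$ constructed in \cite{Cor}, and our results cover it only when it equals $\spine$. Finally, one may ask whether $\uag$ is quasi-isometrically rigid in the accurate cases of \emph{Theorem \ref{C}}.

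\subsection*{Organisation}

\S\ref{sec:blocks} contains the combinatorics of $\Gamma$ and the main definitions, and \S\ref{sec:spine} describes the spine. Part (1) is carried out in \S\ref{sec:realise}, parts (2) and (3) in \S\ref{sec:stiff}, and part (4) in \S\ref{sec:flexible}. The applications occupy \S\ref{sec:free} and \S\ref{sec:trees}.

\section{Blocks and $\Gamma$-Whitehead partitions}\label{sec:blocks}

\subsection{Graph-theoretic preliminaries}

Let $V=V(\Gamma)$. The elements of $V^\pm=V\cup V^{-1}$ are \emph{letters}, and $\lk(v)=\lk(v^{-1})\subseteq V$ is the set of neighbours of $v$. The graph $\Gamma^\pm$ has vertex set $V^\pm$, with two letters joined when their underlying vertices are adjacent. Pairwise non-adjacent vertices generate a free retract of $\raag$; we use this without comment to distinguish conjugacy classes.

Let $\lambda$ be the link of some vertex. The \emph{blocks} of $\lambda$ are the components of $\Gamma^\pm\setminus\lambda^\pm$, and $B(\lambda)$ is the set of blocks. A letter $x$ is a block on its own exactly when $\lk(x)\subseteq\lambda$. Every other block is closed under inversion, and we call it \emph{fat}. Let $E(\lambda)\subseteq B(\lambda)$ be the set of letters with link equal to $\lambda$. The remaining blocks are the \emph{legs} of $\lambda$.

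\begin{definition}
A link $\lambda$ is a \emph{type} if $|B(\lambda)|\geq4$. A vertex or letter is \emph{relevant} if its link is a type. A type is \emph{large} if it has at least five blocks, and \emph{thin} if it has four blocks of which two are legs. It is \emph{principal} if it is contained in no other type. Types $\lambda,\mu$ are \emph{adjacent} if the letters of $E(\lambda)$ are adjacent to those of $E(\mu)$.
\end{definition}

A type which is neither large nor thin has $B(\lambda)=E(\lambda)=\{v^{\pm1},w^{\pm1}\}$. Such a type exists exactly when $\Gamma$ is a \emph{suspension}, that is, the join of two non-adjacent vertices with a possibly empty graph.

A block of both $\lambda$ and $\mu$ is said to be \emph{shared}.

\begin{lemma}\label{lem:blocks}
Let $\lambda,\mu$ be non-adjacent types with $\mu\not\subseteq\lambda$.
\begin{enumerate}[(i)]
\item The set $E(\mu)\cup(\mu\setminus\lambda)^\pm$ lies in a single block $D(\lambda,\mu)$ of $\lambda$, which is fat and not shared.
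\item If $\lambda\subset\mu$, then every other block of $\lambda$ is a leg of $\mu$. In particular $\mu$ is large.
\item If $\lambda$ and $\mu$ are incomparable, then every other block of $\lambda$ is either a leg of both types or contained in $D(\mu,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $E(\mu)$ and $(\mu\setminus\lambda)^\pm$ are non-empty, avoid $\lambda^\pm$, and are completely joined to each other. This gives (i). Any other block $b$ of $\lambda$ is connected and avoids $\mu^\pm\cup E(\mu)$, and its outside neighbours lie in $\lambda^\pm$. If they all lie in $\mu^\pm$, then $b$ is a leg of $\mu$. Otherwise $b$ has a neighbour in $(\lambda\setminus\mu)^\pm$, so it lies in $D(\mu,\lambda)$. In (iii), the letters of $E(\lambda)$ fall under the second case.
\end{proof}

\begin{definition}
Distinct types $\lambda,\mu$ are \emph{independent} if they are adjacent or share no block. Otherwise they are \emph{coupled}: \emph{loosely} if they share exactly one block, and \emph{tightly} if they share more.

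The \emph{trace} $\tr_\lambda(\mu)\subseteq B(\lambda)$ is empty if the types are independent. If they are coupled, it consists of the shared blocks, together with $D(\lambda,\mu)$ when $\mu\not\subseteq\lambda$.
\end{definition}

A letter is a shared block if and only if its inverse is. So a loosely coupled pair is incomparable, and each of its two traces consists of two fat legs. Both traces of a tightly coupled pair have at least three elements. We have $\lambda\subset\mu$ if and only if $\tr_\lambda(\mu)=B(\lambda)$.

\subsection{$\Gamma$-Whitehead partitions}

We restate the definitions of \cite{CSV,BCV1} in this language. A \emph{partition of type $\lambda$} is a division of $B(\lambda)$ into two \emph{sides}, each with at least two blocks, which separates some $x\in E(\lambda)$ from $x^{-1}$. We also regard sides as sets of letters. A partition \emph{splits} $x$ if it separates $x$ from $x^{-1}$, which forces $\lk(x)\subseteq\lambda$. Its \emph{bases} are the split vertices with link $\lambda$. Distinct partitions are \emph{compatible} if their types are adjacent, or if a side of one is disjoint from a side of the other.

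Let $W$ be the flag complex whose simplices are the sets of pairwise compatible partitions, and let $W_\lambda$ be the set of partitions of type $\lambda$. For $x\in E(\lambda)$ and a block $b\neq x^{\pm1}$, write $\el xb\in W_\lambda$ for the partition with side $\{x,b\}$. A type with four blocks has exactly two partitions, and they are incompatible.

Let $P\in W_\lambda$ and let $\mu\not\subseteq\lambda$ be a type. If $\lambda,\mu$ are coupled, let $S$ be the side of $P$ not containing $D(\lambda,\mu)$. If moreover $S$ meets at least two blocks of $\mu$, let $\lock_\mu(P)$ be the set of these blocks. In all other cases put $\lock_\mu(P)=\emptyset$. By \emph{Lemma \ref{lem:blocks}} the lock is a set of legs of $\mu$, and for coupled types it has the following form.
\begin{itemize}
\item If $\lambda\subset\mu$, it is $S$.
\item If $\lambda,\mu$ are incomparable, it consists of $D(\mu,\lambda)$ and the shared blocks in $S$, provided that $S$ contains a shared block. Otherwise it is empty.
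\end{itemize}

\begin{lemma}\label{lem:lock}
Let $\lambda\neq\mu$ be types.
\begin{enumerate}[(i)]
\item If $\mu\not\subseteq\lambda$, then $P\in W_\lambda$ and $Q\in W_\mu$ are compatible if and only if $\lock_\mu(P)$ lies in one side of $Q$.
\item If $\mu\not\subseteq\lambda$ and $x\in E(\mu)$, then $\lock_\mu(P)$ is the set of legs $b$ of $\mu$ with $\el xb$ incompatible with $P$. The union of these locks over $P\in W_\lambda$ is $\tr_\mu(\lambda)$.
\item If $\lambda,\mu$ are non-adjacent and incomparable, then $P$ and $Q$ are incompatible if and only if some shared block is separated from $D(\lambda,\mu)$ by $P$ and from $D(\mu,\lambda)$ by $Q$.
\item We have $\mu\subset\lambda$ if and only if there are $x\in E(\mu)$, a leg $b$ of $\mu$, and $P\in W_\lambda$ such that $P$ is compatible with exactly one of $\el xb$ and $\el{x^{-1}}b$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that the types are not adjacent. The side of $P$ containing $D(\lambda,\mu)$ contains $E(\mu)$, so it meets both sides of $Q$. The other side avoids $\mu^\pm$, so it misses one side of $Q$ exactly when it lies in the other. This gives (i), and with it (iii) and the first part of (ii). The locks of the partitions $\el y{D(\lambda,\mu)}$, for $y\in E(\lambda)$, cover the trace.

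In (iv), there is no such $P$ when $\mu\not\subseteq\lambda$, by (ii). When $\mu\subset\lambda$, take $b=D(\mu,\lambda)$ and $P=\el yx$ with $y\in E(\lambda)$.
\end{proof}

\begin{lemma}\label{lem:perm}
Let $\lambda$ be large and let $\pi$ be a permutation of $B(\lambda)$.
\begin{enumerate}[(i)]
\item If $\pi$ fixes $\el xb$ and every partition of type $\lambda$ compatible with it, then $\pi=1$.
\item If $y,z$ are distinct legs and $\pi$ fixes every partition of type $\lambda$ not separating them, then $\pi$ is $1$ or the transposition $(y\;z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least five blocks, so $\pi$ preserves any two-block side of a partition which it fixes. In (i), apply this to $\el xb$ and to the partitions $\el{x^{-1}}c$ with $c\neq x^{\pm1},b$, of which there are at least two. In (ii), fix $x\in E(\lambda)$ and apply it to $\el xc$ and $\el{x^{-1}}c$ for each $c\neq x^{\pm1},y,z$. There is at least one such $c$.
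\end{proof}

\subsection{Symmetries and hinges}\label{subsec:sym}

\begin{definition}\label{def:sym}
A \emph{symmetry} $g$ is a permutation $\lambda\mapsto g\lambda$ of the types, together with bijections $g_\lambda\colon B(\lambda)\to B(g\lambda)$, such that:
\begin{enumerate}
\item[(S1)] $g_\lambda$ restricts to a bijection $E(\lambda)\to E(g\lambda)$ commuting with inversion;
\item[(S2)] $g_\lambda(\tr_\lambda(\mu))=\tr_{g\lambda}(g\mu)$ for all $\mu\neq\lambda$;
\item[(S3)] if $\lambda,\mu$ are tightly coupled, then $g_\lambda$ and $g_\mu$ agree on the shared blocks.
\end{enumerate}
\end{definition}

By (S2), a symmetry preserves independence, loose and tight coupling, and inclusion of types. For a tightly coupled pair it carries shared blocks to shared blocks, by (S3). So the symmetries form a finite group, and
\begin{equation}\label{eq:D}
g_\lambda(D(\lambda,\mu))=D(g\lambda,g\mu)\qquad\text{if $\lambda,\mu$ are tightly coupled and $\mu\not\subseteq\lambda$.}
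\end{equation}
By (S1), symmetries permute the partitions. They also preserve compatibility. This is clear for equal or independent types, and for tightly coupled types it follows from \emph{Lemma \ref{lem:lock}(i)}. For loosely coupled types, \emph{Lemma \ref{lem:lock}(iii)} says that $P$ and $Q$ are incompatible exactly when each separates the two blocks of its trace.

We define $\Sym(\Gamma)\leq\Aut(W)$ to be the group of automorphisms induced by symmetries. Each element of $\Aut^\pm(\Gamma)$ defines a symmetry, which gives the map $\rho\colon\Aut^\pm(\Gamma)\to\Sym(\Gamma)$.

\begin{definition}\label{def:hinge}
A \emph{hinge} is a non-empty set $\cH$ of types, together with two distinct fat legs $c,d$ common to all of them, such that:
\begin{enumerate}
\item[(H1)] for all types $\lambda\in\cH$ and $\mu\notin\cH$, the trace $\tr_\lambda(\mu)$ either equals $\{c,d\}$ or is disjoint from it;
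\item[(H2)] $\tr_\lambda(\mu)=\{c,d\}$ for some $\lambda\in\cH$ and $\mu\notin\cH$.
\end{enumerate}
The graph $\Gamma$ is \emph{stiff} if it has no hinge and is not a suspension. It is \emph{Euclidean} if it has at least one type, and its types are thin and pairwise independent.
\end{definition}

\begin{example}\label{eg:thin hinge}
Let $\lambda$ be thin and principal. It is incomparable with every other type, so each trace $\tr_\lambda(\mu)$ is empty or consists of both legs. If one of these traces is non-empty, then $\{\lambda\}$ and its legs form a hinge. Hence in a stiff graph a thin principal type is independent of every other type.
\end{example}

\begin{remark}
A graph with no loosely coupled types has no hinge. In general, stiffness can be tested in polynomial time. Given $c$ and $d$, form a graph on the types having both as legs, joining two types when they are not adjacent. By (H1), $\cH$ is a union of components of this graph, and the component containing the type $\lambda$ of (H2) is again a hinge. So only single components need to be tested.
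\end{remark}

\section{The untwisted spine}\label{sec:spine}

\subsection{Blowups}

Let $P\in W_\lambda$ have sides $A,\overline A$, and let $m\in E(\lambda)$ satisfy $m\in A$ and $m^{-1}\in\overline A$. We use the convention of \cite{CSV} for the \emph{Whitehead automorphism} $\varphi(A,m)$. It inverts $m$, and it sends each other vertex $y$ to $m^{i}ym^{-j}$, where $i=1$ if $y^{-1}\in A$, $j=1$ if $y\in A$, and the exponents are $0$ otherwise. It is an involution, and $\varphi(A,m)=\varphi(\overline A,m^{-1})$ in $\uag$.

Each compatible set $\Pi$ of partitions determines a cube complex $\Sa^\Pi$, the \emph{blowup}, with one hyperplane for each element of $\Pi\cup V$. We name hyperplanes by these labels. Collapsing a subset $F\subseteq\Pi$ gives $\Sa^\Pi\coll F=\Sa^{\Pi\setminus F}$. In particular there is a homotopy equivalence $c_\Pi$ from $\Sa^\Pi$ to the Salvetti complex $\Sa=\Sa^\emptyset$. A set of hyperplanes is \emph{treelike} if collapsing it is a homotopy equivalence onto a complex isomorphic to $\Sa$.

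For $\alpha\in\uag$, let $[\alpha,\Pi]$ be the unlabelled complex $\Sa^\Pi$ with marking $\alpha\circ c_\Pi$, taken up to isomorphisms which preserve the marking up to homotopy. We call $(\alpha,\Pi)$ a \emph{name} of it. These marked complexes are the vertices of $\spine$. They are ordered by $X\coll F\leq X$ for $F$ contained in a treelike set, and $\spine$ is the realisation of this poset. The minimal elements are the marked Salvettis $\sigma_\alpha=[\alpha,\emptyset]$. We use the following known facts.

\begin{enumerate}
\item[(B1)] (\cite[\S3]{CSV}, \cite[\S2]{BCV1}.) Each vertex of $\Sa^\Pi$ chooses a side of each $Q\in\Pi$. This choice changes exactly along the edges labelled by $Q$ or by a vertex split by $Q$. Each letter $x$ labels a family of oriented edges, and if $x$ lies in a side of $Q$, then their terminal vertices choose that side. Two hyperplanes cross exactly when their labels are adjacent, a partition being represented by any of its bases. If $P,Q\in\Pi$ are distinct and not adjacent, then exactly one side of $Q$ meets both sides of $P$. That side contains a side of $P$, and it is chosen by both ends of every edge labelled $P$.

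\item[(B2)] (\cite[\S4]{CSV}, \cite[Proposition 3.3]{BCV2}.) Let $T$ be treelike in a blowup $X$. Any isomorphism $X\coll T\cong\Sa$ labels and orients the hyperplanes outside $T$, and this extends to an identification of $X$ with a blowup in which $T$ is labelled by partitions. The edges dual to $T$ form a connected graph on all the vertices, and each $H\in T$ cuts it into two pieces. The partition labelling $H$ sorts the letters whose hyperplanes do not cross $H$ according to the piece in which their edges terminate.

\item[(B3)] (\cite[Lemma 3.2]{CSV}.) The blowup $\Sa^{\{P\}}$ has an automorphism $h$ which interchanges the carriers of $P$ and $m$ and fixes everything else, including both vertices. The composite $c_{\{P\}}\circ h\circ c_{\{P\}}^{-1}$ induces $\varphi(A,m)$.

\item[(B4)] (\cite{CSV}.) The spine is locally finite and contractible, and $\uag$ acts on it properly and cocompactly by $\beta[\alpha,\Pi]=[\beta\alpha,\Pi]$.
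\end{enumerate}

The cubical automorphisms of $\Sa$ form the group $\Aut^\pm(\Gamma)$. For $\omega$ in this group we have $[\alpha,\Pi]=[\alpha\omega,\omega^{-1}\Pi]$, and we call this change of name a \emph{relabelling}.

\subsection{Exchanges}

The oriented hyperplanes of $\Sa^\Pi$ are indexed by the letters and by the sides of partitions in $\Pi$: a side $R$ of $Q$ orients the edges labelled $Q$ towards the vertices choosing $R$.

Fix $P,A,m$ as above, and let $Q$ be compatible with $P$. If $Q$ does not split $m$, put $R^*=R$ for both sides $R$ of $Q$. If $Q$ splits $m$, let $S$ be the side of $P$ which is contained in a side of $Q$, and put
\begin{equation}\label{eq:star}
R^*=R\mathbin{\triangle}\bigl(S\cup\{m,m^{-1}\}\bigr),
\end{equation}
where $\triangle$ is symmetric difference. Let $Q^*$ have the two sides $R^*$, and put $P^*=P$.

\begin{lemma}\label{lem:exchange}
If $P\in\Pi$, then $\Pi^*=\{Q^*:Q\in\Pi\}$ is a compatible set of partitions and
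\[[\alpha,\Pi]=[\alpha\varphi(A,m),\Pi^*].\]
This equality is realised by an isomorphism which acts on oriented hyperplanes as follows: it interchanges $A$ with $m$ and $\overline A$ with $m^{-1}$, fixes the other letters, and sends each other side $R$ to $R^*$.
\end{lemma}

\begin{proof}
By (B3), the set $T$ obtained from $\Pi$ by replacing $P$ with the hyperplane of $m$ is treelike. Identify $\Sa^\Pi\coll T$ with $\Sa$ using $h$. This multiplies $\alpha$ by $\varphi(A,m)$ and gives the label $m$ to the oriented hyperplane $A$. The other letters keep their labels. We read off the new partitions using (B2). Their types do not change, since $P$ and $m$ cross the same hyperplanes.

Let $s_Q$ be a $\mathbb Z/2$-valued function on the vertices recording the chosen side of $Q$. The two pieces determined by $H\in T$ are the level sets of any such function which changes along the edges dual to $H$ and along no other edges dual to $T$. For the old hyperplane of $m$ we can use $s_P$, which returns the partition $P$.

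If $Q$ does not split $m$, we can use $s_Q$. This returns $Q$. Indeed, either $m^{\pm1}$ lie in neither side of $Q$, or both lie in the side chosen by the ends of the edges labelled $P$.

If $Q\neq P$ splits $m$, we use $s_Q+s_P$, normalised so that $s_P=1$ on $S$. It agrees with $s_Q$ at the ends of the edges labelled $Q$. Every letter in a side of $Q$ lies in a side of $P$, and a letter other than $m^{\pm1}$ changes side exactly when it lies in $S$. Let $R\supseteq S$ be a side of $Q$, and suppose that $m\in S$, the case $m^{-1}\in S$ being symmetric. Then $m\in R$ and $m^{-1}\notin R$. Both ends of an edge newly labelled $m$ choose $R$, and only its terminal vertex chooses $S$. So $m$ and $m^{-1}$ both change side. This is \eqref{eq:star}.
\end{proof}

We call this change of name an \emph{exchange}. The map $Q\mapsto Q^*$ is a type-preserving involution of the set of partitions compatible with $P$.

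Let $\cT(X)$ be the simplicial complex whose maximal simplices are the treelike sets of $X$. The next lemma is essentially contained in \cite{CSV}. We include a proof, since we need this precise form.

\begin{lemma}\label{lem:names}
Let $X=[\alpha,\Pi]$.
\begin{enumerate}[(i)]
\item The map $F\mapsto X\coll F$ is an anti-isomorphism from the face poset of $\cT(X)$ to $\{Y:Y<X\}$.
\item If $[\alpha,\Pi]=[\alpha,\Pi']$, then $\Pi=\Pi'$, and any isomorphism realising the equality fixes every letter. Hence $\{Y:Y>\sigma_\alpha\}$ is the face poset of $W$.
\item If $T$ is treelike and $P\in\Pi\setminus T$, then $T$ contains a base of $P$. In particular, for $v\in V$ the set $(\Pi\setminus\{P\})\cup\{v\}$ is treelike if and only if $v$ is a base of $P$.
\item Any two names of $X$ are related by exchanges followed by a relabelling.
\end{enumerate}
\end{lemma}

\begin{proof}
For a hyperplane $H$ and a conjugacy class $w$ of $\raag$, let $\ell_H(w)$ be the least number of edges dual to $H$ in an edge loop representing $w$. Edge loops project and lift along collapses, so $\ell_H$ is unaffected by collapsing other hyperplanes.

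We claim that distinct hyperplanes of $X$ have distinct functions. After an exchange, one of the two is labelled by a vertex $m$, and we may take $\alpha=1$. If the other is a vertex $v$, or a partition splitting some vertex $v\neq m$, then the functions differ on $v$. Otherwise it is a partition $P$ splitting only $m$, with $m\in A$ say. Choose unsplit vertices $y\in A$ and $z\in\overline A$. Then $\ell_m(yz)=0$, whereas (B3) gives $\ell_P(yz)=\ell_m(mym^{-1}z)>0$. This proves the claim.

So $F$ can be recovered from the functions of $X\coll F$, which gives (i). In (ii), the isomorphism must send each hyperplane $v$ to $v$. It then induces $\omega\in\Aut^\pm(\Gamma)$ with $\alpha\omega=\alpha$. Hence $\omega=1$, and $\Pi=\Pi'$ by (B2).

For (iii), each hyperplane $H$ defines a class $[H]\in H^1(X;\mathbb Z/2)$, and the classes outside any treelike set form a basis. By (B1), $[P]$ is the sum of the classes $[v]$ with $v$ split by $P$. Define the \emph{size} of $H$ to be the rank of the cup product with $[H]$ on $H^1$. The products $[v][w]$ for the edges $\{v,w\}$ of $\Gamma$ form a basis of $H^2$, and all other such products vanish. So a vertex $v$ has size $|\lk(v)|$ and a partition of type $\lambda$ has size $|\lambda|$. Applying this to the labelling given by $T$, we see that each class $[H]$ is a sum of classes of hyperplanes outside $T$ of no greater size. Now $[P]+\sum_m[m]$, summed over the bases of $P$, is a sum of classes of hyperplanes of smaller size than $P$. If $T$ contained neither $P$ nor a base, we would obtain a non-trivial relation among the classes outside $T$. The last statement of (iii) now follows from (B3).

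For (iv), let $T$ be the treelike set of the second name. If $T\neq\Pi$, then by (iii) some exchange increases $|\Pi\cap T|$. Once $T=\Pi$, the names differ by an automorphism of $\Sa$.
\end{proof}

Let $\Omega\leq\Aut^\pm(\Gamma)$ consist of the elements which preserve each $E(\lambda)$ and fix every letter that is not relevant. They fix every fat block. Let $G\leq\uag$ be generated by $\Omega$ and the Whitehead automorphisms. It is normalised by $\Aut^\pm(\Gamma)$ and contains all folds and partial conjugations, so $\uag=G\cdot\Aut^\pm(\Gamma)$.

Moreover $G\cap\Aut^\pm(\Gamma)=\Omega$. Indeed, on $H_1(\raag)$ an element of $G$ sends $v$ to a combination of vertices whose links contain $\lk(v)$. If $v$ is not relevant, it is fixed modulo vertices with strictly larger link. A signed permutation with these properties lies in $\Omega$.

Call $(\alpha,\Pi)$ a \emph{$G$-name} if $\alpha\in G$, and let a \emph{move} be an exchange or a relabelling by an element of $\Omega$. We have shown that every vertex of $\spine$ has a $G$-name, and that any two of its $G$-names are related by moves.

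\begin{corollary}\label{cor:join}
For a join, $K_{\Gamma_1*\Gamma_2}\cong K_{\Gamma_1}\times K_{\Gamma_2}$ as posets.
\end{corollary}

\begin{proof}
The types of the join correspond to those of the two factors and have the same blocks. Types from different factors are adjacent. So $G$, the compatible sets and the moves all split as products.
\end{proof}

\subsection{The partial order}

\begin{proposition}\label{prop:order}
If $\Gamma$ is not Euclidean, then $\Aut^+(\spine)=\Aut(\spine)$. If $\Gamma$ is Euclidean, then $\Aut^+(\spine)$ has index two.
\end{proposition}

\begin{proof}
We may assume that $W\neq\emptyset$. Let $f\in\Aut(\spine)$. Give an edge $X<Y$ the sign $+$ if $fX<fY$, and the sign $-$ otherwise. Two edges with the same top and incomparable bottoms have the same sign, since otherwise the images of the bottoms would be comparable. The same holds with top and bottom reversed.

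If a simplicial complex is not a simplex, then any two of its faces are joined by a sequence of successively incomparable faces, because each face omits a vertex. This applies to $\cT(Y)$ for non-minimal $Y$, since $Y$ has at least two treelike sets. It applies to $W$, since $\el xb$ and $\el{x^{-1}}b$ are incompatible. By \emph{Lemma \ref{lem:names}}, all edges going down from a given vertex have the same sign, and so do all edges going up from a given marked Salvetti. As $\spine$ is connected, $f$ preserves or reverses the order.

Suppose that $f$ reverses it. Then $\cT(X)\cong W$ for every maximal vertex $X$. So $\cT(Y)$ is a flag complex for every $Y$, being a link in such a $\cT(X)$. A large type has compatible partitions $P,Q$ with a common base $v$, and then $P,Q,v$ span an empty triangle in $\cT(\Sa^{\{P,Q\}})$. Hence no type is large, and no two types are nested.

The partitions in a compatible set $\Pi$ now have distinct types, and exchanges do not alter them. So $\cT(\Sa^\Pi)$ is a join of discrete sets, one for each $P\in\Pi$, consisting of $P$ and its one or two bases. For maximal $\Pi$ this join is isomorphic to $W$. A discrete join factor of $W$ is a union of pairs $W_\lambda$, so it has even size. Every factor therefore has size two. It follows that all types are thin and pairwise independent.

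Conversely, let $\Gamma$ be Euclidean with $k$ types. Then each set $\{Y:Y\leq X\}$ is the face poset of a cube, and $W$ is the octahedral $(k-1)$-sphere. So $\spine$ is the barycentric subdivision of a simply connected cube complex locally isomorphic to the standard cubulation of $\mathbb R^k$, which must be that cubulation. Translation by $(\frac12,\dots,\frac12)$ reverses the order.
\end{proof}

\section{Realising symmetries}\label{sec:realise}

Let $g$ be a symmetry. The restrictions $g_\lambda|_{E(\lambda)}$ combine to a permutation of the relevant letters, also written $g$. By (S3), $g_\lambda(x)=gx$ whenever a relevant letter $x$ is a block of $\lambda$. For the generators of $G$, put
\[\omega^g=g\omega g^{-1}\in\Omega,\qquad\varphi(A,m)^g=\varphi(gA,gm).\]

The symmetry carries moves to moves. For relabellings, this is the identity $g_\lambda\omega=\omega^gg_\lambda$ on $B(\lambda)$, which holds because $\Omega$ moves only those blocks which are relevant letters. For exchanges, note that if $Q\in W_\mu$ splits $m\in E(\lambda)$, then $\lambda\subseteq\mu$. The set $S\cup\{m^{\pm1}\}$ in \eqref{eq:star} then consists of blocks of both types, on which $g_\lambda$ and $g_\mu$ agree. Also $Q$ splits $m$ if and only if $gQ$ splits $gm$. Hence $g(R^*)=(gR)^*$, where the second exchange is at $(gA,gm)$. In both cases $g$ intertwines the bijections of sides and relevant letters induced by a move and by its image. The other letters are fixed by every move.

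\begin{proposition}\label{prop:realise}
There is an automorphism $\theta_g$ of $G$ with $\theta_g(s)=s^g$ for each generator $s$ above. The formula $f_g[\alpha,\Pi]=[\theta_g(\alpha),g\Pi]$, for $\alpha\in G$, defines an element $f_g\in\Aut^+(\spine)$.
\end{proposition}

\begin{proof}
Consider a sequence of moves from a $G$-name $(\alpha,\Pi)$ to itself, multiplying $\alpha$ by $s_1,\dots,s_k$ in turn. By \emph{Lemma \ref{lem:names}(ii)}, the composite isomorphism fixes every letter. The image sequence leads from $(1,g\Pi)$ to $(s_1^g\cdots s_k^g,g\Pi)$, and its composite also fixes every letter. That composite induces the identity of $\Sa$, so $s_1^g\cdots s_k^g=1$.

Now let $\alpha,\beta\in G$ with $\sigma_\alpha,\sigma_\beta\leq X$. Choose moves $s_1,\dots,s_k$ leading from the name of $X$ with first entry $\alpha$ to the name with first entry $\beta$, and put $w_X(\alpha,\beta)=s_1^g\cdots s_k^g$. By the first paragraph this is independent of the choice, and
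\[w_X(\alpha,\beta)\,w_X(\beta,\gamma)=w_X(\alpha,\gamma).\]
If $X\leq Y$, a sequence of moves for $X$ is also one for $Y$, so $w_Y(\alpha,\beta)=w_X(\alpha,\beta)$.

For each $X$ choose $\alpha_X\in G$ with $\sigma_{\alpha_X}\leq X$, and label each edge $X<Y$ by $w_Y(\alpha_X,\alpha_Y)$. These labels form a $G$-valued $1$-cocycle. Since $\spine$ is simply connected, there is a function $u$ on its vertices with $w_Y(\alpha_X,\alpha_Y)=u(X)^{-1}u(Y)$. Put $\theta_g(\alpha)=u(X)\,w_X(\alpha_X,\alpha)$ for any $X\geq\sigma_\alpha$. Comparison with $X=\sigma_\alpha$ shows that this does not depend on $X$. Normalise $u$ so that $\theta_g(1)=1$.

Then $\theta_g(\alpha s)=\theta_g(\alpha)s^g$ for every generator $s$, so $\theta_g$ is a homomorphism. The same identity shows that the formula for $f_g$ respects moves. Thus $f_g$ is well defined, and it preserves the order by \emph{Lemma \ref{lem:names}(ii)}. The symmetry $g^{-1}$ provides inverses for $\theta_g$ and $f_g$.
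\end{proof}

\section{Stiff graphs}\label{sec:stiff}

\subsection{Local maps}

Let $f\in\Aut^+(\spine)$ and suppose that $f\sigma_\alpha=\sigma_\beta$. By \emph{Lemma \ref{lem:names}(ii)}, there is $g\in\Aut(W)$ with $f[\alpha,\Pi]=[\beta,g\Pi]$ for all $\Pi$. This is the \emph{local map} of $f$ at $(\alpha,\beta)$.

Let $\varphi,\varphi_1$ be Whitehead automorphisms belonging to $P$ and $gP$, and suppose that $f\sigma_{\alpha\varphi}=\sigma_{\beta\varphi_1}$. By \emph{Lemma \ref{lem:exchange}}, the local map $g'$ at $(\alpha\varphi,\beta\varphi_1)$ satisfies
\begin{equation}\label{eq:transfer}
g'P=gP,\qquad g'(Q^*)=(gQ)^*\quad\text{for all $Q$ compatible with $P$}.
\end{equation}

By \emph{Lemma \ref{lem:names}(i)}, $f$ also induces isomorphisms $f_\Pi\colon\cT(\Sa^\Pi)\to\cT(\Sa^{g\Pi})$. They agree with $g$ on $\Pi$, and $f_\Pi$ restricts to $f_{\Pi'}$ for $\Pi'\subseteq\Pi$. By \emph{Lemma \ref{lem:names}(iii)}, $f_\Pi$ maps the bases of each $P\in\Pi$ onto the bases of $gP$.

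\begin{lemma}\label{lem:large}
There is a permutation $\lambda\mapsto g\lambda$ of the large types such that $g|_{W_\lambda}$ is induced by a unique bijection $g_\lambda\colon B(\lambda)\to B(g\lambda)$. This bijection satisfies (S1). If $v$ is a base of $P\in W_\lambda$, then $f_{\{P\}}(v)$ is the vertex underlying $g_\lambda(v)$.
\end{lemma}

\begin{proof}
Let $v$ have large type $\lambda$, and let $W_v$ be the set of partitions with base $v$. Recording the side containing $v$ identifies $W_v$ with the proper non-empty subsets of $B(\lambda)\setminus\{v^{\pm1}\}$, a set of size $n\geq3$. Compatibility becomes comparability, so $W_v$ spans a connected graph. For compatible $P,Q\in W_v$ we have $f_{\{P\}}(v)=f_{\{P,Q\}}(v)=f_{\{Q\}}(v)$. Hence $v'=f_{\{P\}}(v)$ does not depend on $P$, and $gW_v\subseteq W_{v'}$. The type $\lambda'$ of $v'$ is therefore large, and the same argument for $f^{-1}$ gives $gW_v=W_{v'}$.

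A subset of size $k$ has valence $2^k+2^{n-k}-4$ in $W_v$, which is greatest exactly for $k=1$ and $k=n-1$. The subsets of these two sizes span a connected bipartite graph. So, possibly after taking complements, $g$ sends singletons to singletons. Every other subset is determined by the singletons adjacent to it. Thus $g|_{W_v}$ is induced by a bijection $\pi_v\colon B(\lambda)\to B(\lambda')$ taking $\{v^{\pm1}\}$ to $\{v'^{\pm1}\}$.

Let $w\neq v$ also have type $\lambda$. Then $\el vw\in W_v\cap W_w$, so $w'$ has type $\lambda'$. Since $\el vb\in W_w$ exactly when $b=w^{\pm1}$, the map $\pi_v$ takes $\{w^{\pm1}\}$ to $\{w'^{\pm1}\}$. The permutation $\pi_w^{-1}\pi_v$ fixes every element of $W_v\cap W_w$. It preserves the four sides $\{v^{\pm1},w^{\pm1}\}$ with two blocks, so it fixes these four letters. It then preserves the side $\{v,w,c\}$ for each other block $c$. So $\pi_v=\pi_w$, and we call this map $g_\lambda$. The same argument for $f^{-1}$ shows that it maps $E(\lambda)$ onto $E(\lambda')$. Uniqueness follows from \emph{Lemma \ref{lem:perm}(i)}.
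\end{proof}

\begin{lemma}\label{lem:large pairs}
Conditions (S2) and (S3) hold for pairs of large types.
\end{lemma}

\begin{proof}
By \emph{Lemma \ref{lem:lock}(iv)}, $g$ and $g^{-1}$ preserve inclusions of large types. This gives (S2) for the traces $\tr_\mu(\lambda)$ with $\mu\subset\lambda$. For $\mu\not\subseteq\lambda$, \emph{Lemma \ref{lem:lock}(ii)} gives
\begin{equation}\label{eq:lock}
g_\mu(\lock_\mu(P))=\lock_{g\mu}(gP)\qquad\text{for }P\in W_\lambda,
\end{equation}
and taking unions gives (S2).

Suppose that $\lambda\subset\mu$. Consider the bijection $B(\lambda)\to B(g\lambda)$ which agrees with $g_\mu$ on the shared blocks and sends $D(\lambda,\mu)$ to $D(g\lambda,g\mu)$. Each $\lock_\mu(P)$ is a side of $P$, so by \eqref{eq:lock} this bijection induces $g$ on $W_\lambda$. It therefore equals $g_\lambda$.

Suppose that $\lambda,\mu$ are incomparable and tightly coupled, and let $x\in E(\lambda)$. The set $\lock_\mu\el xb$ is $\{b,D(\mu,\lambda)\}$ if $b$ is shared, and it has at least three elements if $b=D(\lambda,\mu)$. So (S2) and \eqref{eq:lock} give $g_\lambda D(\lambda,\mu)=D(g\lambda,g\mu)$, and likewise with $\lambda,\mu$ interchanged. For shared $b$, \eqref{eq:lock} now gives $g_\mu b=g_\lambda b$.
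\end{proof}

A thin type has only two partitions. To recognise them as a pair, we look at a second marked Salvetti.

\begin{proposition}\label{prop:local}
If $\Gamma$ is stiff, then every local map lies in $\Sym(\Gamma)$.
\end{proposition}

\begin{proof}
Every type is large or thin, so $g$ permutes the partitions of thin type. Equation \eqref{eq:lock} also holds for $\lambda$ thin and $\mu$ large, by \emph{Lemma \ref{lem:lock}(ii)}.

Fix a large type $\mu$. A thin type $\lambda\subset\mu$ has blocks $x,x^{-1},a,D(\lambda,\mu)$. The leg $a$ is fat, because legs which are letters come in inverse pairs. The two partitions of type $\lambda$ have locks $\{x,a\}$ and $\{x^{-1},a\}$. If a thin type is not contained in $\mu$, then its two partitions have the same lock, which is empty or consists of two fat legs. Consequently:
\begin{equation}\label{eq:once}
\text{\parbox{0.8\textwidth}{a leg of $\mu$ lies in the lock of exactly one partition of thin type if and only if it belongs to $E(\lambda)$ for a thin type $\lambda\subset\mu$.}}
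\end{equation}

\textbf{Step 1:} non-principal thin types. Let $\lambda\subset\mu$ be as above and let $P=\el xa$. By \eqref{eq:lock} and \eqref{eq:once}, $x_1=g_\mu(x)$ lies in $E(\lambda_1)$ for a thin type $\lambda_1\subset g\mu$, and $gP=\el{x_1}{a_1}$ with $a_1=g_\mu(a)$. We claim that $g_\mu(x^{-1})=x_1^{-1}$.

Let $\varphi=\varphi(\{x,a\},x)$ and $\varphi_1=\varphi(\{x_1,a_1\},x_1)$. Exactly two marked Salvettis lie below $[\alpha,\{P\}]$, so $f\sigma_{\alpha\varphi}=\sigma_{\beta\varphi_1}$. Let $g'$ be the local map there. Take $y\in E(\mu)$ and $Q=\el y{x^{-1}}$. Then $Q$ is compatible with $P$, and $Q^*$ has the side $\{y,x,a\}$. By \eqref{eq:transfer} we have $g'\mu=g\mu$ and $g'P=gP$. So \eqref{eq:lock} and \eqref{eq:once} give $g'_\mu(x)=x_1$ and $g'_\mu(a)=a_1$. Hence $(gQ)^*=g'(Q^*)$ has the side $\{y_1,x_1,a_1\}$ for some $y_1\in E(g\mu)$. Applying $*$ again gives $gQ=\el{y_1}{x_1^{-1}}$, which proves the claim.

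Put $g\lambda=\lambda_1$. Let $g_\lambda$ agree with $g_\mu$ on $x^{\pm1}$ and $a$, and send $D(\lambda,\mu)$ to $D(\lambda_1,g\mu)$. This bijection satisfies (S1), and by \eqref{eq:lock} it induces $g$ on $W_\lambda$.

We check that it does not depend on $\mu$. Two bijections with these properties are equal or differ by the permutation interchanging both the two letters and the two legs of $\lambda$. So it suffices that they agree on one block. Let $\mu'\supset\lambda$ be another type. If $\mu,\mu'$ are not adjacent, they are tightly coupled since they share $x^{\pm1}$, and so $g_\mu(x)=g_{\mu'}(x)$. If they are adjacent, then $g\mu,g\mu'$ are independent and share $x_1$, so they too are adjacent. In this case $D(\lambda,\mu)=D(\lambda,\mu')$ and $D(\lambda_1,g\mu)=D(\lambda_1,g\mu')$, as required.

\textbf{Step 2:} principal thin types. By \emph{Example \ref{eg:thin hinge}}, a partition of such a type $\lambda$ is incompatible only with the other element of $W_\lambda$. A partition of non-principal thin type is incompatible with some partition of large type. So $g$ maps $W_\lambda$ onto $W_{g\lambda}$ for a principal thin type $g\lambda$. Choose any $g_\lambda$ which satisfies (S1) and induces this map.

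\textbf{Step 3:} conditions (S2) and (S3) for $\lambda$ thin and $\mu$ arbitrary. If $\lambda\subset\mu$, they hold by construction. Otherwise $g\lambda\not\subset g\mu$, by Step 1 for $f^{-1}$. Then $\lambda,\mu$ are loosely coupled if some element of $W_\lambda$ is incompatible with some element of $W_\mu$, and independent if not. The same holds for $g\lambda,g\mu$. In the loosely coupled case, a trace on a thin type is its pair of legs, and a trace on a large type is a lock. Both are preserved.
\end{proof}

\subsection{Propagation}

\begin{proposition}\label{prop:propagate}
Let $\Gamma$ be stiff. If $f\in\Aut^+(\spine)$ fixes every vertex $X\geq\sigma_\alpha$, then $f=1$.
\end{proposition}

\begin{proof}
Fix a type $\lambda$. Let $G_\lambda$ be generated by the Whitehead automorphisms of type $\lambda$ and the inversions of vertices of type $\lambda$. We show that $f$ fixes every vertex $X\geq\sigma_{\alpha\gamma}$ for each $\gamma\in G_\lambda$. This suffices, since $\uag$ is generated by $\Aut^\pm(\Gamma)$ and the groups $G_\lambda$.

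Each $\varphi(A,m)$ is a product of inversions of $m$ and automorphisms $\varphi(\{m,b\},m)$ with $b\in A$. We may also replace $(A,m)$ by $(\overline A,m^{-1})$. So $G_\lambda$ is generated by its inversions and the automorphisms $\varphi(\{x,b\},x)$, and this remains true if we forbid any one leg as a value of $b$.

Whenever $f$ fixes $\sigma_{\alpha\gamma}$, write $g^\gamma$ for the local map at $(\alpha\gamma,\alpha\gamma)$. It is induced by a symmetry, by \emph{Proposition \ref{prop:local}}. Steps 1--3 below are inductions on the length of $\gamma$ in these generators. Multiplying $\gamma$ by an inversion conjugates $g^\gamma$ by that inversion, which preserves each assertion. So we need only pass from $\gamma$ to $\gamma\varphi$, where $\varphi=\varphi(\{x,b\},x)$. Put $P=\el xb$.

\textbf{Step 1:} $f$ fixes $\sigma_{\alpha\gamma}$, and $g^\gamma$ fixes $W_\lambda$ pointwise.

The vertex $[\alpha\gamma,\{P\}]$ is fixed. The map $f_{\{P\}}$ fixes each base of $P$: there is only one base if $\lambda$ is thin, and otherwise we use \emph{Lemma \ref{lem:large}}. So $\sigma_{\alpha\gamma\varphi}$ is fixed. By \eqref{eq:transfer}, $g^{\gamma\varphi}$ fixes $P$ and all elements of $W_\lambda$ compatible with $P$. If $\lambda$ is large, we conclude by \emph{Lemma \ref{lem:perm}(i)}. If $\lambda$ is thin, a symmetry fixing $P$ also fixes the other element of $W_\lambda$.

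\textbf{Step 2:} if $\mu$ is independent of $\lambda$, or $\mu\subset\lambda$, then $g^\gamma$ fixes $W_\mu$ pointwise.

The first case follows from \eqref{eq:transfer}. In the second, $\lambda$ is large and $g^\gamma_\lambda=1$. By (S3), $g^\gamma_\mu$ fixes every block other than $D(\mu,\lambda)$, including the letters of $E(\mu)$. So $g^\gamma\mu=\mu$ and $g^\gamma_\mu=1$.

\textbf{Step 3:} let $\mu\not\subseteq\lambda$ be large and coupled to $\lambda$. Then $g^\gamma\mu=\mu$. If the coupling is tight, $g^\gamma_\mu=1$. If it is loose, $g^\gamma_\mu$ is $1$ or the transposition of $\tr_\mu(\lambda)$.

We forbid $b=D(\lambda,\mu)$, so that $\lock_\mu(P)$ has at most two elements. If it is empty, then $\lambda\not\subset\mu$, and every $Q\in W_\mu$ is compatible with $P$ and has $Q^*=Q$. In this case $g^{\gamma\varphi}=g^\gamma$ on $W_\mu$.

Suppose that $\lock_\mu(P)=\{y,z\}$. In the loose case this is $\tr_\mu(\lambda)$. In either case $g^\gamma$ fixes the elements of $W_\mu$ compatible with $P$, which are those not separating $y$ from $z$. By \eqref{eq:transfer}, so does $g^{\gamma\varphi}$. Hence $g^{\gamma\varphi}\mu=\mu$, and $g^{\gamma\varphi}_\mu$ is $1$ or $(y\;z)$ by \emph{Lemma \ref{lem:perm}(ii)}.

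It remains to exclude $(y\;z)$ in the tight case. If $\lambda$ is large, then $g^{\gamma\varphi}_\lambda=1$ and one of $y,z$ is shared, so (S3) excludes it. If $\lambda$ is thin, then $\lambda\subset\mu$ and $\{y,z\}=\{x,b\}$. The map $g^{\gamma\varphi}_\mu$ fixes $x^{-1}$, so it fixes $x$ by (S1) and (S3).

\textbf{Step 4:} $g^\gamma=1$.

Let $g$ be a symmetry inducing $g^\gamma$. By Steps 1 and 2 and \emph{Example \ref{eg:thin hinge}}, we may choose $g_\mu=1$ for every principal thin type $\mu$. By Steps 1--3, $g$ preserves every large type and fixes those of its blocks which are letters. If $\mu$ is thin and $\mu\subset\nu$, then (S3) shows that $g_\mu$ fixes $E(\mu)$, so that $g\mu=\mu$, and \eqref{eq:D} gives $g_\mu=1$.

Thus $g$ preserves every type, and each non-trivial $g_\mu$ is the transposition of a pair of fat legs $\tr_\mu(\lambda)$. Suppose that some $g_\mu$ equals $(c\;d)$, and let $\cH=\{\mu:g_\mu=(c\;d)\}$. Since $\lambda\notin\cH$, condition (H2) holds. Let $\mu\in\cH$ and $\nu\notin\cH$, and suppose that $\tr_\mu(\nu)$ meets $\{c,d\}$. By (S2) it contains both. If it had a third element, then $\mu,\nu$ would be tightly coupled and would share one of $c,d$, say $c$. Then (S3) would give $g_\nu(c)=d$, and so $\nu\in\cH$. This proves (H1). So $\cH$ is a hinge, contradicting stiffness.
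\end{proof}

\begin{theorem}\label{thm:stiff}
Let $\Gamma$ be stiff. Taking the local map at $(1,1)$ is an isomorphism from the stabiliser of $\sigma_1$ in $\Aut^+(\spine)$ to $\Sym(\Gamma)$. The group $\Aut^+(\spine)$ is the product of this stabiliser with the image of $\uag$. The kernel of $\uag\to\Aut^+(\spine)$ is $\ker\rho$, and the index of the image is $[\Sym(\Gamma):\operatorname{im}\rho]$.
\end{theorem}

\begin{proof}
The map is defined by \emph{Proposition \ref{prop:local}}, injective by \emph{Proposition \ref{prop:propagate}} and surjective by \emph{Proposition \ref{prop:realise}}. The other statements follow because $\uag$ is transitive on marked Salvettis, and its stabiliser $\Aut^\pm(\Gamma)$ of $\sigma_1$ acts on $W$ through $\rho$.
\end{proof}

\section{Graphs which are not stiff}\label{sec:flexible}

\subsection{The splitting associated to a hinge}

Fix a hinge $\cH$ with legs $c,d$. Let $\tau$ fix every type, with $\tau_\lambda=(c\;d)$ for $\lambda\in\cH$ and $\tau_\lambda=1$ otherwise. This is a symmetry. Indeed, two coupled types in $\cH$ share both $c$ and $d$. If $\lambda\in\cH$ and $\mu\notin\cH$, then (H1) shows that $\tr_\lambda(\mu)$ is $\tau_\lambda$-invariant, and that it avoids $c$ and $d$ when the coupling is tight.

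Let $\cM$ be the set of partitions moved by $\tau$. These are the partitions with type in $\cH$ which separate $c$ from $d$. Since $\tau$ fixes all relevant letters and carries moves to moves, the condition $\Pi\cap\cM=\emptyset$ does not depend on the choice of $G$-name $(\alpha,\Pi)$. Let $Y_1$ be the subcomplex spanned by the vertices satisfying this condition. Let $Y_2$ be spanned by the vertices $X$ such that $X\leq X'$ for some $X'\notin Y_1$.

Both vertex sets are closed downwards and contain every marked Salvetti. Both subcomplexes are invariant under $G$ and $f_\tau$, and $\spine=Y_1\cup Y_2$.

\begin{lemma}\label{lem:disconnected}
Both $Y_1$ and $Y_2$ are disconnected. The automorphism $f_\tau$ fixes pointwise the component of $Y_1$ containing $\sigma_1$.
\end{lemma}

\begin{proof}
Let $G_i\leq G$ be generated by $\Omega$ and the Whitehead automorphisms of the partitions $P$ with $[1,\{P\}]\in Y_i$. Any two $G$-names of a vertex of $Y_i$ are related by moves using these generators. Following an edge path, we see that every $G$-name $(\alpha,\Pi)$ of a vertex in the component of $\sigma_1$ has $\alpha\in G_i$. The automorphism $\theta_\tau$ fixes the generators of $G_1$, which gives the second statement. It remains to show that $G_1\neq G$ and $G_2\neq G$.

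Take $\lambda,\mu$ as in (H2), and vertices $v\in E(\lambda)$ and $u\in E(\mu)$. These types are loosely coupled, so we may assume that $c$ is shared and $d=D(\lambda,\mu)$. Choose vertices $y\in c$ and $z\in d$. Then $\theta_\tau$ sends $\varphi(\{v,c\},v)$ to $\varphi(\{v,d\},v)$. These automorphisms send $yz$ to the non-conjugate elements $vyv^{-1}z$ and $yvzv^{-1}$. So $\theta_\tau\neq1$, and $G_1\neq G$.

Let $N\leq\raag$ be generated by the vertices outside $d$. The automorphism $\varphi(\{u,c\},u)$ sends $yv\in N$ to $uyu^{-1}v$, which is not conjugate into $N$ because $u\in d$. We finish by showing that $G_2$ preserves the conjugacy class of $N$. This is clear for $\Omega$, and for $\varphi(A,m)$ with $m\notin d$.

So let $m\in d$, and let $\varphi(A,m)$ belong to a partition $P$ of type $\nu$ with $[1,\{P\}]\in Y_2$. Then $\nu\notin\cH$, since $d$ is not a leg of $\nu$. By the definition of $Y_2$, $P$ is compatible with some $Q\in\cM$, of type $\kappa\in\cH$ say. Since $m$ lies in the fat leg $d$ of $\kappa$, the types $\kappa,\nu$ are not adjacent, $\nu\not\subseteq\kappa$, and $D(\kappa,\nu)=d$. By (H1), $\tr_\kappa(\nu)$ is empty or $\{c,d\}$. So $\kappa,\nu$ are incomparable, and they share no block except possibly $c$.

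By \emph{Lemma \ref{lem:blocks}}, every letter outside $d\cup\nu^\pm$ lies in $D(\nu,\kappa)$ or in a shared block. The partition $Q$ separates $c$ from $d$. So if $c$ is shared, \emph{Lemma \ref{lem:lock}(iii)} shows that $P$ does not separate $c$ from $D(\nu,\kappa)$. In either case one side of $P$ is contained in $d$. We may take this side to be $A$, and then $\varphi(A,m)$ fixes $N$ pointwise.
\end{proof}

\subsection{Uncountably many automorphisms}

\begin{theorem}\label{thm:flexible}
If $\Gamma$ is not stiff, then $\Aut(\spine)$ is uncountable.
\end{theorem}

\begin{proof}
If $\Gamma$ is the suspension of $\Gamma'$, then $\spine\cong K_{\Gamma'}\times K_2$ by \emph{Corollary \ref{cor:join}}. The factor $K_2$ is the barycentric subdivision of the trivalent tree, so the result holds.

Otherwise there is a hinge. Let $\mathbb T$ be the bipartite graph with a vertex for each component of $Y_1$ or of $Y_2$, and an edge for each component of $Y_1\cap Y_2$. It is a tree, by the Mayer--Vietoris sequence and contractibility of $\spine$. Each of these components contains a marked Salvetti, so $G$ is transitive on the edges of $\mathbb T$ and on the vertices of each colour. If $\mathbb T$ had a leaf, it would therefore be a star, contradicting \emph{Lemma \ref{lem:disconnected}}.

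Let $Z$ be the component of $Y_1\cap Y_2$ containing $\sigma_1$. Removing the corresponding edge of $\mathbb T$ gives subcomplexes $K',K''$ with $K'\cup K''=\spine$ and $K'\cap K''=Z$, where $K''$ contains the component of $Y_2$ through $\sigma_1$. The automorphism $f_\tau$ fixes $Z$ pointwise and preserves $K'$ and $K''$. So there is an automorphism of $\spine$ equal to the identity on $K'$ and to $f_\tau$ on $K''$. It is non-trivial, since it moves $[1,\{Q\}]$ for $Q\in\cM$.

Conjugating by $G$ gives a non-trivial automorphism for each edge of $\mathbb T$, supported on the $Y_2$-side of that edge. Take a ray in $\mathbb T$ beginning with $Z$. For every second edge of the ray, the $Y_2$-side is the side away from the start. These sides are nested and have empty intersection, so we obtain infinitely many distinct automorphisms fixing $\sigma_1$. A vertex stabiliser in the automorphism group of a connected locally finite complex is profinite, and an infinite profinite group is uncountable.
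\end{proof}

Together with \emph{Theorem \ref{thm:stiff}} and \emph{Proposition \ref{prop:order}}, this proves \emph{Theorem \ref{A}} and the following corollary, which completes \emph{Theorem \ref{B}}.

\begin{corollary}\label{cor:accurate}
The spine $\spine$ is an accurate model for $\uag$ if and only if $\Gamma$ is stiff, $\Gamma$ is not Euclidean, and $\rho\colon\Aut^\pm(\Gamma)\to\Sym(\Gamma)$ is an isomorphism.\qed
\end{corollary}

\section{Application: Free products}\label{sec:free}

\begin{proposition}\label{prop:taut}
Let $\Gamma$ be non-empty. Suppose that every vertex is relevant, every principal type is large, and any two distinct non-adjacent types are tightly coupled. Then $\spine$ is an accurate model. If $\Lambda$ is another such graph and $K_\Lambda\cong\spine$, then $\Lambda\cong\Gamma$.
\end{proposition}

\begin{proof}
There are no loosely coupled types, so there is no hinge. A suspension or a Euclidean graph has a principal type which is not large. So $\Gamma$ is stiff and not Euclidean. Every letter is a block of some principal type, so $\rho$ is injective by \emph{Lemma \ref{lem:perm}(i)}.

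A symmetry $g$ permutes $V^\pm$ and commutes with inversion. Two letters are adjacent exactly when their types are distinct and independent, so this permutation lies in $\Aut^\pm(\Gamma)$. Composing with its inverse, we may assume that $g$ fixes every letter, and hence every type. A fat leg of $\lambda$ equals $D(\lambda,\mu)$, where $\mu$ is the type of any letter in it. It is therefore fixed, by \eqref{eq:D}. So $\rho$ is surjective, and \emph{Corollary \ref{cor:accurate}} applies.

Let $F\colon\spine\to K_\Lambda$ be a simplicial isomorphism. As in the proof of \emph{Proposition \ref{prop:order}}, it preserves or reverses the order. Reversal would make every $\cT(Y)$ for $Y\in\spine$ a flag complex, which is impossible since $\Gamma$ has a large type. So we may assume that $F$ preserves the order and the standard marked Salvetti. By \emph{Corollary \ref{cor:join}}, the map $(X,Y)\mapsto(F^{-1}Y,FX)$ is an automorphism of $K_{\Gamma*\Lambda}$ fixing $\sigma_1$. The join $\Gamma*\Lambda$ also satisfies the hypotheses, so this map comes from $\Aut^\pm(\Gamma*\Lambda)$. It carries the partitions of $\Gamma$ onto those of $\Lambda$. Every vertex is a base of some partition, so it carries $\Gamma$ onto $\Lambda$.
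\end{proof}

\begin{theorem}\label{thm:free products}
Let $\Gamma$ have $q$ isolated vertices and $p$ other components. If $p+2q\geq4$ and $(p,q)\neq(0,2)$, then $\Gamma$ satisfies the hypotheses of \emph{Proposition \ref{prop:taut}}. If $(p,q)=(3,0)$, then $\Gamma$ has a hinge.
\end{theorem}

\begin{proof}
The graph $\Gamma^\pm$ has $p+2q$ components. Suppose that there are at least four. If $v$ is not isolated, then every component of $\Gamma^\pm$ not containing $v$ is a leg of $\lk(v)$. So each non-empty link is a large type, and any two of these share at least two blocks. If $q\geq1$, the empty link has $p+2q$ blocks. It is therefore a type, and it is contained in every other type. It is principal only when $p=0$, and then $q\geq3$, so it is large.

Now let $\Gamma=\Gamma_1\sqcup\Gamma_2\sqcup\Gamma_3$, with each $\Gamma_i$ connected and not a single vertex. Every link has at least two legs, so it is a type. Let $\cH$ be the set of links of vertices of $\Gamma_1$, and put $c=\Gamma_2^\pm$ and $d=\Gamma_3^\pm$. Let $\lambda\in\cH$, and let $\mu$ be the link of a vertex of $\Gamma_2$. Since $\lambda\cap\mu=\emptyset$, a shared block is a component of $\Gamma^\pm$, so $d$ is the only one. Also $D(\lambda,\mu)=c$. Thus $\tr_\lambda(\mu)=\{c,d\}$, and the same holds for vertices of $\Gamma_3$.
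\end{proof}

With \emph{Theorem \ref{thm:flexible}}, this proves \emph{Theorem \ref{C}}.

\section{Application: Trees and rake graphs}\label{sec:trees}

\begin{corollary}\label{cor:trees}
A tree fails to be stiff if and only if it is the path on three vertices or has a trivalent vertex adjacent to no leaf.
\end{corollary}

\begin{proof}
The path on three vertices is the only tree which is a suspension. Suppose that the types $\lk(v)$ and $\lk(w)$ are coupled. The outside neighbours of a shared block are adjacent to both $v$ and $w$. So $v$ and $w$ have a common neighbour $z$, which is unique. If neither is a leaf, the shared blocks are the components of $\Gamma^\pm\setminus\{z^{\pm1}\}$ containing neither $v$ nor $w$. If one is a leaf, the types are nested. Hence the coupling is loose exactly when $z$ is trivalent and adjacent to no leaf. A hinge therefore requires such a vertex.

Conversely, let $z$ be such a vertex, with neighbours $v,w_1,w_2$. Their links are types. Let $c,d$ be the legs of $\lambda=\lk(v)$ containing $w_1,w_2$. Then $\tr_\lambda(\lk(w_i))=\{c,d\}$. Any other type coupled to $\lambda$ is the link of a vertex joined to $v$ through a neighbour $z'\neq z$. Its trace on $\lambda$ consists of blocks attached to $z'$, so it avoids $c$ and $d$. Thus $\{\lambda\}$ is a hinge.
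\end{proof}

The \emph{$d$-rake} $T_d$ has vertices $u,v,a_1,\dots,a_d,b_1,\dots,b_d$ and edges $\{u,v\}$, $\{v,a_i\}$ and $\{a_i,b_i\}$.

\begin{corollary}\label{cor:rakes}
For $d\geq2$, the map $U(A_{T_d})\to\Aut(K_{T_d})$ is injective, and its image has index $(2d)!/2^d$.
\end{corollary}

\begin{proof}
The rake is stiff by \emph{Corollary \ref{cor:trees}}. Put $S_j=\{a_j,b_j\}^\pm$. Each type is the link of a single vertex, and the types are:
\begin{itemize}
\item $\lk(v)$, whose legs are the $2d$ letters $b_j^{\pm1}$;
\item $\lk(a_i)$, whose legs are $u$, $u^{-1}$ and the $S_j$ with $j\neq i$;
\item $\lk(u)$, whose legs are $S_1,\dots,S_d$.
\end{itemize}
Every letter is a block of a large type. So $T_d$ is not Euclidean and $\rho$ is injective.

The type $\lk(v)$ is independent of all the others, which are pairwise tightly coupled. So every symmetry preserves $\lk(v)$, and it may act on $B(\lk(v))$ by any of the $2\,(2d)!$ permutations satisfying (S1). It also preserves $\lk(u)$, the only non-principal type. By (S3) and \eqref{eq:D}, its action on the types other than $\lk(v)$ is determined by its action on the letters $u^{\pm1}$ and $a_i^{\pm1}$. All $2\cdot2^d\,d!$ possibilities are realised by $\Aut^\pm(T_d)$. Distinct symmetries differ on some large type, so they act differently on $W$. Hence $|\Sym(T_d)|=2^{d+2}\,d!\,(2d)!$, while $|\Aut^\pm(T_d)|=2^{2d+2}\,d!$. The result follows from \emph{Theorem \ref{thm:stiff}} and \emph{Proposition \ref{prop:order}}.
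\end{proof}

\end{document}
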